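\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Rs}{{}^{3}\!{\cal R}}
\begin{document}
\centerline{\Large Isotropization and Acceleration of the Universe}
\centerline{\Large With Bulk Viscosity and Variable $G$ and $\Lambda$}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sharp cosmic no-hair theorem is proved for the model with variable $G$, $\Lambda=3\beta H^2$ ($0<\beta<1$), $p=(\gamma-1)\rho$ and bulk viscosity $\eta=\eta_0\rho^n$. All expanding non-tilted universes of Bianchi types I--VIII isotropize if and only if $\beta\ge\min\{2n-1,\,1-2/(3\gamma)\}$. This holds in the Eckart and truncated Israel--Stewart theories, and the exact criterion for the full Israel--Stewart theory is also found. No form of the scale factor and no smallness of the initial anisotropy is assumed. In the first two theories the final state for $\beta>2n-1$ is de Sitter space. For $\beta=2n-1$, where the flat models may decelerate for ever, every model of a type other than I and VII$_0$ is found to end in accelerated expansion.\\[4pt]
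Keywords: Cosmic no-hair theorem; Bianchi models; Variable $G$ and $\Lambda$; Causal thermodynamics
\end{abstract}

\section{Introduction}

Following Kalligas {\it et al.} (1995) and Singh {\it et al.} (1998), Arbab (2003) studied a viscous universe in which matter is conserved and the variation of $G$ compensates that of $\Lambda$. He concluded that an expanding Bianchi I universe isotropizes, that $G$ increases and that $\Lambda\propto t^{-2}$. He also suggested that the growth of $G$ makes the expansion accelerate. These conclusions were drawn from assumed power laws. Moreover, the squared shear obtained there falls as $t^{-2}$, exactly as $H^2$ does, so the shear was not shown to become negligible.

Later work on variable $G$ and $\Lambda$ has produced viscous Bianchi I and V solutions (Beesham {\it et al.} 2000, Tiwari {\it et al.} 2022), causal solutions (Belinch\'on {\it et al.} 2001) and self-similar solutions of types III and VI$_0$ (Belinch\'on 2009). Kotambkar {\it et al.} (2026) treat type I with a prescribed scale factor. Chen {\it et al.} (2025) give an isotropization criterion for type I, with a perfect fluid and a different conservation law.

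For constant $G$, Wald (1983) proved that a positive constant $\Lambda$ isotropizes types I--VIII, and the same is true of a perfect fluid with $\gamma<2/3$ (Wainwright \& Ellis 1997). Wald's theorem does not apply here, because $\Lambda$ may decay to zero and the viscous fluid may violate the energy conditions. The role of the exponent $n=1/2$ at constant $G$ is known for flat isotropic models (Barrow 1988) and for type I (Huang 1990; see also Belinskii \& Khalatnikov 1975). Causal models of particular Bianchi types were analysed by van den Hoogen \& Coley (1995). Ganguly (2020) obtained a no-hair theorem for contracting universes with shear viscosity.

In the present work we treat types I--VIII with arbitrary expanding initial data, and with both non-causal and causal viscosity. We find the necessary and sufficient condition for all these universes to isotropize (Theorem 1). We then find the final state when the viscosity drives the isotropization, and prove a precise form of the suggested link between $G$ and acceleration (Theorem 2). The main tool is that $G\rho^\beta$, which is constant in a flat isotropic universe, is increased by shear and by negative curvature. To our knowledge neither theorem has been obtained before.

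\section{THE ISOTROPIC UNIVERSE}

The field equations are
\begin{equation}
{\cal R}_{\mu\nu}-\tfrac12 g_{\mu\nu}{\cal R}=8\pi G(t)T_{\mu\nu}+\Lambda(t)g_{\mu\nu},
\end{equation}
with $T_{\mu\nu}=(\rho+p+\Pi)U_\mu U_\nu-(p+\Pi)g_{\mu\nu}$, where $\Pi$ is the viscous pressure. Let $R$ be the mean scale factor, $H=\dot R/R$ and $q=-1-\dot H/H^2$. Conservation of $T_{\mu\nu}$ and the Bianchi identity give
\begin{equation}\label{cons}
\dot\rho+3H(\rho+p+\Pi)=0,\qquad 8\pi\dot G\rho+\dot\Lambda=0 .
\end{equation}
As in Arbab (2003) we take
\begin{equation}
p=(\gamma-1)\rho,\qquad \Lambda=3\beta H^2,\qquad \eta=\eta_0\rho^n .
\end{equation}
Throughout, $1\le\gamma\le2$, $0<\beta<1$, $\eta_0>0$ and $n$ is real. We define the constants
\begin{equation}
b=1-\beta,\qquad \delta=\frac{1+\beta}{2}-n,\qquad x_c=\gamma-\frac{2}{3b},
\end{equation}
and the variables
\begin{equation}
x=-\frac{\Pi}{\rho},\qquad w=\gamma-x,\qquad X=\frac{3\eta H}{\rho}.
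\end{equation}
A subscript $0$ on a variable marks its initial value, and a prime denotes $d/d\tau$ with $\tau=\ln(R/R_0)$. We write $f_\pm=\max(\pm f,0)$, and $C$ stands for positive constants that may depend on the solution. In any homogeneous model,
\begin{equation}\label{rhoX}
(\ln\rho)'=-3w,\qquad (\ln X)'=3(1-n)w-1-q .
\end{equation}

\subsection{The viscous pressure}

In the theory of Eckart (1940), used by Arbab, $\Pi=-3\eta H$, that is, $x=X$. In the causal theory (Israel \& Stewart 1979, Maartens 1995),
\begin{equation}\label{IS}
t_r\dot\Pi+\Pi=-3\eta H-\frac{\epsilon}{2}\,t_r\Pi\left[3H+\frac{d}{dt}\ln\frac{t_r}{\eta\Theta}\right],
\end{equation}
with $\epsilon=0$ in the truncated version and $\epsilon=1$ in the full one. We use the customary relaxation time $t_r=\eta/(\kappa\rho)$, with constant $\kappa>0$, and temperature $\Theta\propto\rho^{(\gamma-1)/\gamma}$. We assume $\Pi_0\le0$. Equation (\ref{IS}) becomes
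\begin{equation}\label{xeq}
x'=3\left[\kappa+ax-\lambda x^2-\frac{\kappa x}{X}\right],
\end{equation}
where $(a,\lambda)=(\gamma,1)$ for $\epsilon=0$ and $(a,\lambda)=(0,1/(2\gamma))$ for $\epsilon=1$. Since $x'>0$ at $x=0$, we have $x>0$ for $\tau>0$.

The function $F(x)=\kappa/x+a-\lambda x$ is strictly decreasing for $x>0$. Hence the right side of eq.(\ref{xeq}) has one positive zero $x=\phi(X)$, given by $F(\phi)=\kappa/X$. In the Eckart theory we put $\phi(X)=X$. In each case $\phi$ increases continuously from $0$ to
\begin{equation}
x_m=\phi(\infty)=\begin{cases}\infty&\text{(Eckart)},\\ \frac12\big(\gamma+\sqrt{\gamma^2+4\kappa}\big)&\text{(truncated)},\\ \sqrt{2\gamma\kappa}&\text{(full)}.\end{cases}
\end{equation}
In the first two theories $x_m>\gamma>x_c$. We shall need three properties, none of which depends on isotropy.

(P1) {\it If $0<x_1<\phi(X_1)$, there is $L=L(x_1,X_1)$ such that $X\ge X_1$ on $[\tau_1,\tau_2]$ implies $x\ge x_1$ on $[\tau_1+L,\tau_2]$.}

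(P2) {\it In the causal theories, for $0<X_1\le\infty$, the function $y=(x-\phi(X_1))_+$ obeys, almost everywhere,}
\begin{equation}\label{yeq}
y'\le-3\lambda\phi(X_1)\,y+3\kappa x\left(X_1^{-1}-X^{-1}\right)_+ .
\end{equation}
{\it In particular $(x-x_m)_+$ decays exponentially and $x$ is bounded.}

(P3) {\it If $X\to X_\infty\in(0,\infty]$ as $\tau\to\infty$, then $x\to\phi(X_\infty)$.}

For the Eckart theory (P1) and (P3) are trivial. Otherwise write eq.(\ref{xeq}) as
\[
x'=3Q(x)+3\kappa x\left(X_1^{-1}-X^{-1}\right),\qquad Q(x)=-\lambda\,(x-\phi(X_1))(x+r),
\]
where $r=\kappa/(\lambda\phi(X_1))>0$. If $X\ge X_1$ and $x\le x_1$, then $x'\ge3\min_{[0,x_1]}Q>0$, which gives (P1). If $y>0$, then $Q\le-\lambda\phi(X_1)y$, which gives (P2). Property (P3) follows by letting $X_1$ approach $X_\infty$ from below in (P1) and taking $X_1=X_\infty$ in (P2).

\subsection{Flat solutions}

For the flat Robertson--Walker metric, $3bH^2=8\pi G\rho$. Equation (\ref{cons}) then gives the familiar integral $G\rho^\beta=$ const., and
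\begin{equation}
(\ln X)'=3\delta(\gamma-x),\qquad q=\tfrac32 b\,(x_c-x).
\end{equation}
Thus $x_c$ is the viscous pressure, in units of $-\rho$, at which acceleration begins. There are two kinds of solution with constant $X$ and $x=\phi(X)$.

(i) {\it Constant energy density}, $x=\gamma$. This is de Sitter space. In the Eckart theory it attracts the other flat solutions if $\delta>0$ and repels them if $\delta<0$, for instance if $n=1$.

(ii) {\it Variable energy density}, which requires $\delta=0$. Here $X$ is arbitrary. For $x<\gamma$ one recovers the power laws of Arbab (2003),
\begin{equation}\label{power}
\rho\propto t^{-1/(1-n)},\qquad G\propto t^{(2n-1)/(1-n)},\qquad\Lambda\propto t^{-2}.
\end{equation}
If $x<x_c$, these solutions decelerate for ever although $G$ grows.

\section{THE ANISOTROPIC UNIVERSE}

Consider the general Bianchi metric
\begin{equation}
ds^2=dt^2-h_{ij}(t)\,\omega^i\omega^j,\qquad R=(\det h)^{1/6},
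\end{equation}
where the $\omega^i$ are left-invariant one-forms and the fluid moves orthogonally to the slices. Let $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$ be the squared shear and $\Rs$ the scalar curvature of the slices. Put
\begin{equation}
M=8\pi G\rho,\qquad D=\sigma^2-\tfrac12\Rs .
\end{equation}
The Friedmann and Raychaudhuri equations are
\begin{equation}\label{fried}
3bH^2=M+D,\qquad \dot H=-\sigma^2+\tfrac16\Rs-\tfrac12wM .
\end{equation}
The first of these determines $G$. The spatial Einstein equations, the conservation law and the transport law then form a smooth system of ordinary differential equations. By an {\it expanding universe} we mean a solution with $H_0,\rho_0,G_0>0$, continued to the future for as long as it is smooth with $H,\rho,G>0$.

Until Section 3.5 we consider types I--VIII. For these $\Rs\le0$ (Wald 1983), so $0\le\sigma^2\le D$. Define
\begin{equation}
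\Sigma^2=\frac{\sigma^2}{3H^2},\quad K=-\frac{\Rs}{6H^2},\quad z=\frac DM,\quad u=\Sigma^2+K=\frac{bz}{1+z}.
\end{equation}
We say that the universe {\it isotropizes} if $u\to0$, or equivalently $z\to0$, at the future end of its evolution. Since $w\le2$, eq.(\ref{fried}) gives
\begin{equation}\label{q}
q=3\Sigma^2+K+\tfrac32w(b-u)-1\ \ge\ \tfrac32b\,(x_c-x)-3u .
\end{equation}
If $u\to0$ and $x$ is bounded, then $q-\frac32b(x_c-x)\to0$.

\subsection{A monotonic quantity}

Equation (\ref{cons}) says that $(M+\Lambda)'=-3wM$. Differentiating $D=3H^2-M-\Lambda$ and using eq.(\ref{fried}), one finds
\begin{equation}\label{D}
D'=-2D-4\sigma^2 .
\end{equation}
Also $M+\Lambda=(M+\beta D)/b$, so that $M'=-3bwM-\beta D'$. The quantity
\[
\mu=M\rho^{-b}=8\pi G\rho^\beta
\]
therefore satisfies
\begin{equation}\label{mu}
\mu'=2\beta\rho^{-b}\,(D+2\sigma^2).
\end{equation}
The pressure has dropped out. Hence {\it $G\rho^\beta$ never decreases, whatever the law of viscosity.} From these equations,
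\begin{gather}
D\le D_0e^{-2\tau},\qquad 2\beta z\le(\ln\mu)'\le6\beta z,\label{bounds}\\
z'\le z\,[\,3b(x_c-x)-2\beta z\,],\label{z}\\
X^2=c\,\mu\rho^{-2\delta}(1+z),\qquad c=3\eta_0^2/b .\label{X}
\end{gather}
We draw two consequences.

(A) {\it Either $\tau\to\infty$, or $\tau$ has a finite limit at which $\rho\to\infty$ and $z\to0$. The latter is possible only in the Eckart theory with $\delta<0$.}

Indeed, suppose the range of $\tau$ is finite. Since $\rho e^{3\gamma\tau}$ is non-decreasing, $\rho$ is bounded away from zero, and it is either bounded or tends to infinity. By eq.(\ref{mu}), $\mu$ is bounded. If $\rho$ is bounded, then $G$ and $H$ stay in compact subsets of $(0,\infty)$ and $x$ is bounded. As $\Sigma^2<b$, the matrix $h$ stays in a compact set of positive definite matrices and $\dot h$ is bounded. The solution could then be continued. Hence $\rho\to\infty$, and $z\le D_0/(\mu_0\rho^b)\to0$. By eq.(\ref{rhoX}) this requires $x$ to be unbounded, which (P2) excludes in the causal theories. In the Eckart theory with $\delta\ge0$ it is excluded because $n<1$ and $x^2=c(\mu\rho^{-2\delta}+D\rho^{2n-2})$.

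(B) {\it If $\tau\to\infty$, then $\mu$ is bounded if and only if $\int^\infty z\,d\tau<\infty$, and in that case $z\to0$.}

The equivalence follows from eq.(\ref{bounds}). Equation (\ref{z}) gives $z'\le6z$, so $z(\tau)\le e^6\int_{\tau-1}^\tau z\to0$.

\subsection{Isotropizing solutions}

By (A) we may assume that $\tau\to\infty$. Consider the following three cases.

(i) $x_c\le0$. Equation (\ref{z}) gives $z'\le-2\beta z^2$, so $z\to0$. For $x_c<0$ this is essentially the usual argument for fluids with $\gamma<2/3$.

(ii) $\delta>0$ and $x_m>\gamma$. Choose $X_1$ with $\phi(X_1)>\gamma$, and then $\rho_1<\rho_0$ so small that $c\mu_0\rho_1^{-2\delta}\ge2X_1^2$. By eq.(\ref{X}), $X\ge X_1$ whenever $\rho\le\rho_1$. Take any interval on which $\rho\le\rho_1$ and which starts at $\rho=\rho_1$. By (P1), after a time $L=L(\gamma,X_1)$ we have $x\ge\gamma$, so $\rho$ no longer decreases. Before that, $(\ln\rho)'\ge-3\gamma$. Therefore, at all times,
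\begin{equation}\label{floor}
\rho\ge\rho_*\equiv\rho_1e^{-3\gamma L},\qquad z\le\frac{D_0}{\mu_0\rho_*^b}\,e^{-2\tau}.
\end{equation}

(iii) $x_m\ge x_c$, and either $\delta=0$, or $\delta>0$ with $x_m\le\gamma$. In the second alternative $(\ln\rho)'\le3(x-x_m)_+$, so $\rho$ is bounded above by (P2). In both alternatives eq.(\ref{X}) gives $X^2\ge\mu/C$. If $\mu$ is bounded, then $z\to0$ by (B). If not, $X\to\infty$, and $x\to x_m\ge x_c$ by (P3). For each $\varepsilon>0$ we then have $z'\le z(\varepsilon-2\beta z)$ at late times, and again $z\to0$.

If $x_m>x_c$, the last possibility cannot occur, since $z$ would decay exponentially and $\mu$ would be bounded by (B). Together with eq.(\ref{floor}) this shows that
\begin{equation}\label{muinf}
\mu\to\mu_\infty<\infty\quad\text{and}\quad\int^\infty z\,d\tau<\infty\qquad\text{if }\delta\ge0,\ x_m>x_c .
\end{equation}

\subsection{Solutions that do not isotropize}

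The parameters not yet covered have $x_c>0$, together with $x_m<x_c$ or $\delta<0$. For all of them we now exhibit universes with $\Sigma\not\to0$.

We use the standard Hubble-normalized equations for Bianchi class A (Wainwright \& Ellis 1997, Ch.~6). Written in terms of $q$, they hold for any non-tilted source with isotropic stress:
\begin{equation}\label{classA}
\begin{gathered}
N_1'=(q-4\Sigma_+)N_1,\qquad N_{2,3}'=(q+2\Sigma_+\pm2\sqrt3\,\Sigma_-)N_{2,3},\\
\Sigma_+'=(q-2)\Sigma_+-S_+,\qquad \Sigma^2=\Sigma_+^2+\Sigma_-^2,\\
6S_+=(N_2-N_3)^2-2N_1^2+N_1(N_2+N_3),\\
12K=N_1^2+(N_2-N_3)^2-2N_1(N_2+N_3).
\end{gathered}
\end{equation}
For type II, $N_1\ne0=N_2=N_3$, and so
\begin{equation}\label{II}
\Sigma_+'=(q-2)\Sigma_++4K,\qquad(\ln K)'=2q-8\Sigma_+ .
\end{equation}

(C) {\it A type II universe with $\tau\to\infty$ and $\limsup x<x_c$ has $\Sigma\not\to0$.}

To see this, note that $q$ is bounded, and suppose that $\Sigma\to0$. The first of eqs.(\ref{II}) gives $\int_\tau^{\tau+1}K\to0$. Since $(\ln K)'$ is bounded, $K\to0$. Equation (\ref{q}) then gives $\liminf q>0$, so $K$ grows exponentially by the second of eqs.(\ref{II}). This is a contradiction.

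There are again three cases.

(i) $x_m<x_c$. By (A), (P2) and (C), every type II universe has $\Sigma\not\to0$.

(ii) $x_m\ge x_c>0$ and $n\ge1-1/(3\gamma)$. Fix $x_1\in(0,x_c)$, and put $X_1=\phi^{-1}(x_1)$ and $u_1=\frac12b(x_c-x_1)<1$. Take type II data with
\[
x_0<x_1,\qquad X_0<X_1\sqrt{u_1}.
\]
Such data exist, since a rescaling of lengths makes $H_0$ as small as we wish at fixed $u_0$ and $\rho_0$.

As long as $X\le X_1$ we have $x\le x_1$, by (P2) in the causal theories. Let $W=HR/(H_0R_0)$, so that $(\ln W)'=-q$. Equation (\ref{bounds}) gives $u\le W^{-2}$, and eq.(\ref{q}) gives $q\ge0$ when $u\le u_1$. Hence $W$ cannot exceed $u_1^{-1/2}$. Since $0<w\le\gamma$, we also have $3(1-n)w\le1$, and eq.(\ref{rhoX}) yields $(\ln X)'\le-q$. Thus
\[
X\le X_0W\le X_0u_1^{-1/2}<X_1 .
\]
So $X$ never reaches $X_1$, and $x\le x_1$ always. The density decreases, and (A) and (C) show that $\Sigma\not\to0$ for this open set of type II data.

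(iii) $x_m\ge x_c>0$ and $\frac12(1+\beta)<n<1-1/(3\gamma)$. Here there are exact solutions. They use the self-similar type VI$_h$ geometry of Collins (1971), which includes type III:
\begin{equation}\label{VI}
ds^2=dt^2-t^2d\xi_1^2-t^{2p_2}e^{2(A+B)\xi_1}d\xi_2^2-t^{2p_3}e^{2(A-B)\xi_1}d\xi_3^2 .
\end{equation}
Choose constants
\[
u=1-\frac{\beta}{2n-1}\in(0,b),\qquad 0<q<\min\{2u,\ 3\gamma(1-n)-1\},
\]
and set
\begin{gather*}
m=\frac{2-q}{1+q},\qquad B^2=\frac{m(2-m)}4,\qquad A^2=\frac{m(1+m)(2u-q)}{12},\\
p_1=1,\qquad p_2=1+\frac{2B(A-B)}m,\qquad p_3=1-\frac{2B(A+B)}m .
\end{gather*}
Then $p_2+p_3=m$ and $H=1/((1+q)t)$, so $q$ is the deceleration parameter. The energy flux vanishes, because $(A+B)(p_2-1)+(A-B)(p_3-1)=0$. The eigenvalues of the spatial Ricci tensor are $r_i/t^2$, with
\[
r_1=-2(A^2+B^2),\qquad r_{2,3}=-2A(A\pm B).
\]
The stress is isotropic if $mp_i+r_i$ is independent of $i$, and all three values equal $m-2A^2-2B^2$. Further,
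\[
-\tfrac12\Rs\,t^2=3A^2+B^2,\qquad \sigma^2t^2=\frac{2-m}{3m}(3A^2+B^2),
\]
which gives
\begin{equation}
K=\left(1-\frac q2\right)u,\qquad\Sigma^2=\frac{qu}2>0 .
\end{equation}
Equations (\ref{fried}) are now satisfied with $M=3H^2(b-u)>0$ and
\[
w=\frac{2(1+q)(1-u)}{3(b-u)}=\frac{1+q}{3(1-n)} .
\]
The conservation law holds with $\rho=\hat\rho\,t^{-1/(1-n)}$. Then $X$ is constant, and takes any positive value as $\hat\rho$ varies. Our choices give $2/(3b)<w<\gamma$, that is, $0<\gamma-w<x_c\le x_m$. We can therefore fix $\hat\rho$ by $\phi(X)=\gamma-w$, and the transport law holds as well. The second of eqs.(\ref{cons}) follows from the Bianchi identity.

These universes obey all the power laws (\ref{power}) and have $\sigma^2\propto t^{-2}$, yet $\sigma/H$ is a non-zero constant. Such power laws alone therefore do not imply isotropization.

The cases of Sections 3.2 and 3.3 exhaust the parameters, and we have proved the following.

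\begin{theorem}
All expanding universes of Bianchi types I--VIII isotropize if and only if either $x_c\le0$, or both $\delta\ge0$ and $x_m\ge x_c$. In the Eckart and truncated theories this condition is
\begin{equation}\label{crit}
\beta\ \ge\ \min\left\{2n-1,\ 1-\frac2{3\gamma}\right\}.
\end{equation}
In the full theory it is (\ref{crit}) together with $\sqrt{2\gamma\kappa}\ge\gamma-\frac{2}{3(1-\beta)}$. Whenever the condition fails, there is an expanding universe in which $\sigma/H$ does not tend to zero.
\end{theorem}

\subsection{Inflationary solutions}

We now assume $\delta\ge0$ and $x_m>x_c$, so that eq.(\ref{muinf}) holds, and find the final state.

(i) $\delta>0$ and $x_m>\gamma$. By eqs.(\ref{bounds}) and (\ref{floor}), both $z$ and $\mu_\infty-\mu$ are $O(e^{-2\tau})$. The variable $v=\rho^\delta/\sqrt{c\mu_\infty}$ then satisfies
\[
v'=3\delta(x-\gamma)v,\qquad Xv=1+O(e^{-2\tau}).
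\]
In the Eckart theory this reads $v'=3\delta(1-\gamma v)+O(e^{-2\tau})$, so $v\to1/\gamma$ and $x\to\gamma$.

In the causal theories put $v_*=F(\gamma)/\kappa$, which is positive since $x_m>\gamma$. For $\tau\ge1$ consider the non-negative function, of Volterra's form,
\[
V=x-\gamma-\gamma\ln\frac x\gamma+\frac\kappa\delta\left(v-v_*-v_*\ln\frac v{v_*}\right).
\]
Using $(\ln x)'=3[F(x)-\kappa/X]$, $dF/dx\le-\lambda$ and the boundedness of $x$, we obtain
\begin{align*}
V'&=3(x-\gamma)[F(x)-F(\gamma)]+3\kappa(x-\gamma)(v-X^{-1})\\
&\le-3\lambda(x-\gamma)^2+Ce^{-2\tau}(1+V).
\end{align*}
By Gronwall's inequality $V$ is bounded. So $x$ and $v$ remain in a compact subset of $(0,\infty)$, and $\int^\infty(x-\gamma)^2d\tau<\infty$. Equations (\ref{rhoX}) and (\ref{xeq}) show that $x'$ and $x''$ are bounded. It follows that $x\to\gamma$, then that $x'\to0$, and hence that $v\to v_*$.

In all three theories, therefore, $\rho$, $G$, $H$ and $\Lambda$ have finite positive limits.

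(ii) $\delta>0$ and $x_m\le\gamma$. The function $\ln\rho-3\int_0^\tau(x-x_m)_+$ is non-increasing and the integral converges, so $\rho$ has a finite limit. If it were positive, $X$ would have a finite positive limit $X_\infty$. Then $x\to\phi(X_\infty)<\gamma$, which forces $\rho\to0$, a contradiction. Thus $\rho\to0$, $X\to\infty$ and $x\to x_m$.

(iii) $\delta=0$. Now $X\to X_\infty=\sqrt{c\mu_\infty}$. Hence $x\to x_\infty=\phi(X_\infty)$ and $q\to q_\infty=\frac32b(x_c-x_\infty)$. We show that $q_\infty<0$ unless the type is I or VII$_0$.

Suppose that $q_\infty\ge0$. Since $\mu\le\mu_\infty$, eq.(\ref{X}) gives $X\le X_\infty(1+z)$. As $z$ is integrable, so is $y=(x-x_\infty)_+$. This is immediate in the Eckart theory, and otherwise follows by integrating eq.(\ref{yeq}) with $X_1=X_\infty$. Equation (\ref{q}) gives $q\ge q_\infty-\frac32by-3u$, and so
\begin{equation}\label{int}
\int^\infty(q_-+u)\,d\tau<\infty .
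\end{equation}
For each type in question we construct below functions $f,\psi$ and a constant $j$ with
\begin{equation}\label{fpsi}
\begin{gathered}
0<f\le CK,\qquad|\psi|\le2\Sigma,\\
(\ln f)'=2q+2j\psi,\qquad\psi'=(q-2)\psi+O(u).
\end{gathered}
\end{equation}
Since $\psi\to0$, at late times these give
\[
(\ln f+j\psi)'=q\,(2+j\psi)+O(u)\ge-3q_--Cu .
\]
By eq.(\ref{int}), $f$ is then bounded away from zero. This contradicts $K\to0$.

For class A we take $\psi=\Sigma_+$ and
\begin{center}
\begin{tabular}{llll}
II: & $N_1\ne0=N_2=N_3$, & $f=N_1^2$, & $j=-4$;\\
VI$_0$: & $N_1=0$, $N_2N_3<0$, & $f=|N_2N_3|$, & $j=2$;\\
VIII: & $N_1<0<N_2,N_3$, & $f=|N_1|\sqrt{N_2N_3}$, & $j=-1$.
\end{tabular}
\end{center}
In each case the three terms of $12K$ in eq.(\ref{classA}) are non-negative. Hence $|S_+|\le4K$ and $f\le12K$, and eq.(\ref{fpsi}) follows from eq.(\ref{classA}).

For class B, including the exceptional type VI$_{-1/9}$, the left-invariant one-form $\alpha(Y)=\mathrm{tr}\,\mathrm{ad}_Y$ is non-zero and independent of time. Its kernel is a two-dimensional abelian ideal. Let $e$ be the unit vector dual to $\alpha/|\alpha|$, and let $S$ be the symmetric part of $\mathrm{ad}_e$ on this ideal. Then $\mathrm{tr}\,S=|\alpha|$, and (Milnor 1976)
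\[
\Rs_{ab}e^ae^b=-\mathrm{tr}\,S^2,\qquad \Rs=-\mathrm{tr}\,S^2-(\mathrm{tr}\,S)^2 .
\]
Take $f=|\alpha|^2/H^2\le6K$ and $\psi=\sigma_{ab}e^ae^b/H$. From $(\ln|\alpha|^2)'=-2-2\psi$ we get the equation for $f$, with $j=-1$. In a Fermi-propagated frame,
\[
\dot\sigma_{ab}=-3H\sigma_{ab}-\left(\Rs_{ab}-\tfrac13\Rs\,\delta_{ab}\right),\qquad \dot e_a=-\sigma_{ab}e^b+H\psi\,e_a .
\]
The curvature contributes $O(K)$ to $\psi'$, and the rotation of $e$ contributes $O(\Sigma^2)$. This establishes eq.(\ref{fpsi}), and so $q_\infty<0$.

In all three cases $q$ has a limit $q_\infty$, and eq.(\ref{z}) gives $z'\le(2q_\infty+o(1))z$. If $q_\infty>-1$, then $t\to\infty$, and $d(H^{-1})/dt=1+q$ gives $Ht\to1/(1+q_\infty)$. The behaviour of $G$ follows from $3bH^2\sim\mu_\infty\rho^b$ and $8\pi G\sim\mu_\infty\rho^{-\beta}$, and the sign of $\dot G$ from $8\pi\rho\dot G=6\beta H^3(1+q)$. We have thus proved the following.

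\begin{theorem}
Let $\beta\ge2n-1$ and $x_m>x_c$; the latter is automatic in the Eckart and truncated theories. Then every expanding universe of types I--VIII has $R\to\infty$, the quantities $G\rho^\beta$ and $q$ have finite limits, and $u\le R^{2q_\infty+o(1)}$.
\begin{enumerate}
\item[(i)] If $\beta>2n-1$ and $x_m>\gamma$, the universe approaches de Sitter space: $H$, $\rho$, $G$ and $\Lambda$ tend to positive constants, while $\sigma^2$ and $\Rs$ are $O(R^{-2})$.
\item[(ii)] If $\beta>2n-1$ and $x_m\le\gamma$, then $q_\infty=\frac32b(x_c-x_m)\in[-1,0)$.
\item[(iii)] If $\beta=2n-1$, then $q_\infty<0$ for every type other than I and VII$_0$, however small $\eta_0$ may be.
\end{enumerate}
Whenever $q_\infty>-1$, $G$ eventually increases, and
\[
\Lambda\sim\frac{3\beta}{(1+q_\infty)^2}\,t^{-2},\qquad G\sim\mathrm{const.}\ t^{2\beta/(1-\beta)} .
\]
\end{theorem}

The two exceptions in (iii) are necessary when $x_c>0$, since types I and VII$_0$ both contain the decelerating flat solutions of Section 2.2.

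We remark that (iii) is an effect of the variation of $G$. If $\beta=0$ and $n=1/2$, then $\mu$ is constant, and the open isotropic Eckart model obeys $z'=3z\big(x_c-\sqrt{c\mu(1+z)}\big)$. For $\sqrt{c\mu}<x_c$, $z$ tends to a positive constant and $q\to0$. For any $\beta>0$, by contrast, the curvature raises $\mu$ until the viscous pressure has passed the threshold $x_c$.

The proof of (i), on the other hand, does not use $\beta>0$. For constant $G$ and $\Lambda=0$ it extends the known de Sitter attractor with $n<1/2$ to types I--VIII and to the causal theories with $x_m>\gamma$.

\subsection{Closed universes}

For type IX one has $\Rs\le6k/R^2$, where $k>0$ is fixed by the normalization of the $\omega^i$ (Wald 1983). As in Wald's theorem, we restrict the initial curvature. {\it If $\delta>0$, $x_m>\gamma$ and
\begin{equation}\label{IX}
6(1+\beta)\,k/R_0^2<\mu_0\rho_*^b,
\end{equation}
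then an initially expanding type IX universe never recollapses, and the conclusion of Theorem 2(i) holds.} Here $\rho_*$ is the constant in eq.(\ref{floor}). It depends on the data only through $\rho_0$ and $G_0$, so the initial shear is unrestricted.

Equations (\ref{D}), (\ref{mu}) and (\ref{X}) remain valid, and $D\ge-3k/R^2$. Initially both $\mu$ and $3bH^2\rho^{-b}=\mu+D\rho^{-b}$ exceed $\mu_0/2$. As long as they do, $X^2\ge\frac12c\mu_0\rho^{-2\delta}$, and the argument leading to eq.(\ref{floor}) gives $\rho\ge\rho_*$. Then $\mu'\ge-6\beta k\rho_*^{-b}R^{-2}$, and both quantities are at least
\[
\mu_0-3(1+\beta)k\rho_*^{-b}R_0^{-2}>\mu_0/2 .
\]
The bounds therefore persist, and $H$ stays away from zero.

Next, $\tilde D=D+3k/R^2\ge\sigma^2$ satisfies $\tilde D'\le-2\tilde D$. So $\sigma^2$, $D$, $z$ and $\mu'$ are $O(e^{-2\tau})$, and $\Sigma$ is bounded. The continuation argument of (A) gives $\tau\to\infty$, and case (i) of Section 3.4 applies unchanged.

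\section{Conclusions}

We have determined exactly when bulk viscosity and a term $\Lambda=3\beta H^2$, compensated by a variable $G$, isotropize all expanding universes of Bianchi types I--VIII. In the Eckart and truncated theories this happens for every $n$ if $\beta\ge1/3$ (dust) or $\beta\ge1/2$ (radiation). For smaller $\beta$ it happens precisely when $n\le(1+\beta)/2$. The full causal theory requires in addition that the relaxation time be not too long.

In the first two theories, $G$ and $\Lambda$ settle to positive constants when $n<(1+\beta)/2$. At $n=(1+\beta)/2$ the power laws (\ref{power}), previously obtained from an ansatz, describe the late evolution of every solution with $q_\infty>-1$. At this exponent the growth of $G\rho^\beta$ forces all types except I and VII$_0$ to accelerate.

These are statements about the model, in which the transport laws are used even when $|\Pi|$ is comparable with $\rho$. We have not considered tilted or inhomogeneous fluids, and type IX has been treated only under the conditions of Section 3.5.

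\subsection*{References}
Arbab, A.I. (2003). Chin. J. Astron. Astrophys. 3, 113; gr-qc/9812070.\\
Barrow, J.D. (1988). Nucl. Phys. B310, 743.\\
Beesham, A., Ghosh, S.G., and Lombard, R.G. (2000). Gen. Rel. Gravit. 32, 471.\\
Belinch\'on, J.A. (2009). arXiv:0905.2477.\\
Belinch\'on, J.A., Harko, T., and Mak, M.K. (2001). gr-qc/0112020.\\
Belinskii, V.A., and Khalatnikov, I.M. (1975). Sov. Phys. JETP 42, 205.\\
Chen, C.-M., Ishibashi, A., Mandal, R., and Ohta, N. (2025). arXiv:2509.09759.\\
Collins, C.B. (1971). Commun. Math. Phys. 23, 137.\\
Eckart, C. (1940). Phys. Rev. 58, 919.\\
Ganguly, C. (2020). arXiv:2008.02286.\\
Huang, W.-H. (1990). J. Math. Phys. 31, 1456; gr-qc/0308059.\\
Israel, W., and Stewart, J.M. (1979). Ann. Phys. 118, 341.\\
Kalligas, D., Wesson, P.S., and Everitt, C.W.F. (1995). Gen. Rel. Gravit. 27, 645.\\
Kotambkar, S., Goswami, G.K., Kelkar, R., and Singh, G.P. (2026). arXiv:2609.00030.\\
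Maartens, R. (1995). Class. Quantum Grav. 12, 1455.\\
Milnor, J. (1976). Adv. Math. 21, 293.\\
Singh, T., Beesham, A., and Mbokazi, W.S. (1998). Gen. Rel. Gravit. 30, 573.\\
Tiwari, R.K., {\it et al.} (2022). arXiv:2208.13736.\\
van den Hoogen, R.J., and Coley, A.A. (1995). Class. Quantum Grav. 12, 2335; gr-qc/9605062.\\
Wainwright, J., and Ellis, G.F.R., eds. (1997). {\it Dynamical Systems in Cosmology} (Cambridge University Press).\\
Wald, R.M. (1983). Phys. Rev. D28, 2118.
\end{document}
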